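\documentclass[11pt,leqno,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremA}{Theorem}\renewcommand{\thetheoremA}{A\arabic{theoremA}}
\newtheorem{theoremB}{Theorem}\renewcommand{\thetheoremB}{B\arabic{theoremB}}
\newtheorem{theoremC}{Theorem}\renewcommand{\thetheoremC}{C\arabic{theoremC}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glo}{\mathrm{glo}}

\begin{document}

\title{\bf Invariant manifolds of homoclinic loops and super-homoclinics:\\
A short proof by logarithmic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
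Bakrani, Lamb and Turaev determined when a transverse homoclinic loop of a $\mathbb{Z}_2$-symmetric flow in $\mathbb{R}^4$ with a first integral has stable and unstable manifolds of its own. They also showed that a transverse intersection of these manifolds forces infinitely many multi-pulse loops. We give a short, self-contained proof of these theorems, for one loop and for a figure-eight. Along the relevant orbits, the flow near the saddle is $\mathcal{C}^2$-close to a translation in logarithmic coordinates. This makes normal forms, boundary value problems and cross-maps unnecessary.
\end{abstract}

{\small Keywords: homoclinic loop, super-homoclinic, first integral, logarithmic coordinates}

\section{Introduction}

\subsection{Background}

In a system with a first integral, the stable and unstable manifolds of a hyperbolic equilibrium $O$ share a level set, and can meet transversely in it along a homoclinic loop. What happens near the loop in this level depends on the leading eigenvalues of $O$. Complex ones produce chaotic dynamics \cite{Dev76}. For real ones, no other complete orbit stays near a finite collection of generic loops together with $O$ \cite{Tur14}.

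A symmetry or a degeneracy can make a loop, or a union of loops, the limit set of a whole manifold of orbits. An orbit which has such a limit set in both time directions is called \emph{super-homoclinic}. Shilnikov and Turaev \cite{ST97} and Turaev \cite{Tur01} showed that super-homoclinics give rise to infinite series of multi-pulse loops. For systems without an integral, see Homburg \cite{Hom96}.

Bakrani, Lamb and Turaev \cite{BLT22} worked out the case of one $\mathbb{Z}_2$-symmetry in $\mathbb{R}^4$. Bakrani later treated the nearby levels of the integral \cite{Bak24} and a bouquet of four loops \cite{Bak26}. All three papers rest on normal forms at $O$, and we know of no other proof of the theorems of \cite{BLT22}. Here we derive those theorems from the local stable manifold theorem and elementary estimates.

\subsection{Problem setting and results}\label{sec:results}

Let
\begin{equation}\label{eq:system}
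\dot x=X(x),\qquad x=(u,v)=(u_1,u_2,v_1,v_2)\in\mathbb{R}^4,
\end{equation}
be a $\mathcal{C}^\infty$ system with a $\mathcal{C}^\infty$ first integral $H$. Write $z=(u_1,v_1)$. In the linear coordinates used in \cite{BLT22}, the hypotheses of that paper read as follows.

\begin{assumption}\label{as:1}
The origin $O$ is an equilibrium with $X'(O)=\operatorname{diag}(-\lambda_1,-\lambda_2,\lambda_1,\lambda_2)$, where $0<\lambda_1\le\lambda_2$, and $H=\lambda_1u_1v_1-\lambda_2u_2v_2+\OO(|x|^3)$.
\end{assumption}

\begin{assumption}\label{as:2}
The symmetry $z\mapsto-z$ preserves the system and $H$.
\end{assumption}

\begin{assumption}\label{as:3}
The plane $\{z=0\}$ contains a homoclinic loop $\Gamma=\Gamma_+$ along which $W^s(O)$ and $W^u(O)$ are transverse in $\{H=0\}$. It leaves $O$ tangent to the positive $v_2$-semiaxis and returns tangent to the positive $u_2$-semiaxis.
\end{assumption}

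Throughout, $\U$ is an open neighborhood in $\{H=0\}$ of the closure of the loop, or loops, under consideration. The theorems hold for every such $\U$ inside some fixed neighborhood. We put $\gamma=\lambda_1/\lambda_2$.

\begin{definition}
Among the points whose backward orbits stay in $\U$, those which tend to $O$ as $t\to-\infty$ form the set $W^u_\U(O)$. For a union $\mathcal{A}$ of loops, those whose $\alpha$-limit set equals $\mathcal{A}\cup\{O\}$ form, together with $\mathcal{A}$, the set $W^u_\loc(\mathcal{A})$. Forward orbits define $W^s_\U(O)$ and $W^s_\loc(\mathcal{A})$ in the same way.
\end{definition}

\subsubsection{Dynamics near a single loop}

In the next three theorems, Assumptions \ref{as:1}--\ref{as:3} are in force.

\begin{theoremA}\label{thm:A1}
The points whose backward orbits stay in $\U$ are exactly those of $W^u_\U(O)\cup W^u_\loc(\Gamma)$. For forward orbits the same holds with $s$ in place of $u$.
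\end{theoremA}

This includes the resonance $\lambda_2=2\lambda_1$, which is excluded in \cite{BLT22}.

\begin{theoremA}\label{thm:A2}
If $\lambda_2<2\lambda_1$, both $W^u_\loc(\Gamma)$ and $W^s_\loc(\Gamma)$ reduce to $\Gamma$.
\end{theoremA}

Call a $\mathcal{C}^2$ chart at $O$ \emph{admissible} if it commutes with the symmetry and has identity linear part. The normal form chart of \cite{BLT22} is one example. In such a chart, and for small $\delta>0$, take the cross-sections
\[
\Pi^s\subset\{u_2=\delta,\ H=0\},\qquad \Pi^u\subset\{v_2=\delta,\ H=0\}
\]
through points $M^s,M^u$ of $\Gamma$. By symmetry they are tangent to the $z$-plane at these points, so $z$ is a coordinate on each. The flow along $\Gamma$ gives a local diffeomorphism $T^\glo\colon\Pi^u\to\Pi^s$, and we write
\[
dT^\glo(0)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]

Let $2\lambda_1<\lambda_2$. By Lemma \ref{lem:coeff}, the quantities $b$, $c$ and $\delta^{2\gamma}d$ have limits as $\delta\to0$. These limits do not depend on the chart, and the third is not zero. In \cite{BLT22} the coefficients are treated as constants while $\delta$ is taken small. Accordingly, \emph{when we say that $b$ and $c$ are non-zero, we mean that their limits are}. The signs of $bd$ and $cd$ are then the same for all small $\delta$ in any admissible chart. Without this convention the next theorem would be false, even in normal form charts (Remark \ref{rem:degenerate}).

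\begin{theoremA}[Main theorem]\label{thm:A3}
Suppose that $2\lambda_1<\lambda_2$ and that $b$ and $c$ are non-zero.
\begin{enumerate}[(i)]
\item For $cd<0$, the set $W^s_\loc(\Gamma)$ is an invariant $\mathcal{C}^1$ surface, tangent to $W^s(O)$ all along $\Gamma$. For $cd>0$, it reduces to $\Gamma$.
\item For $bd>0$, the set $W^u_\loc(\Gamma)$ is an invariant $\mathcal{C}^1$ surface, tangent to $W^u(O)$ all along $\Gamma$. For $bd<0$, it reduces to $\Gamma$.
\end{enumerate}
\end{theoremA}

\subsubsection{Dynamics near a figure-eight}

\begin{assumption}\label{as:4}
The plane $\{z=0\}$ contains a second transverse loop $\Gamma_-$, which leaves and returns tangent to the negative semiaxes.
\end{assumption}

Let $\mathcal{E}=\Gamma_+\cup\Gamma_-$, and let $b_\sigma,c_\sigma,d_\sigma$ be the coefficients of $\Gamma_\sigma$, $\sigma=\pm$, computed on the sections $u_2=\sigma\delta$ and $v_2=\sigma\delta$. In the next three theorems, Assumptions \ref{as:1}--\ref{as:4} are in force.

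\begin{theoremB}\label{thm:B1}
The points whose backward orbits stay in $\U$ are exactly those of $W^u_\U(O)\cup W^u_\loc(\Gamma_+)\cup W^u_\loc(\Gamma_-)\cup W^u_\loc(\mathcal{E})$. For forward orbits the same holds with $s$ in place of $u$.
\end{theoremB}

\begin{theoremB}\label{thm:B2}
If $\lambda_2<2\lambda_1$, then $W^u_\loc(\mathcal{A})=W^s_\loc(\mathcal{A})=\mathcal{A}$ for $\mathcal{A}=\Gamma_+,\Gamma_-,\mathcal{E}$.
\end{theoremB}

\begin{theoremB}\label{thm:B3}
Suppose that $2\lambda_1<\lambda_2$ and that $b_\pm$ and $c_\pm$ are non-zero.
\begin{enumerate}[(i)]
\item If $c_\sigma d_\sigma>0$ for both $\sigma$, then $W^s_\loc(\mathcal{E})$ is an invariant $\mathcal{C}^1$ surface, tangent to $W^s(O)$ all along $\mathcal{E}$. Otherwise it reduces to $\mathcal{E}$.
\item If $b_\sigma d_\sigma<0$ for both $\sigma$, then $W^u_\loc(\mathcal{E})$ is an invariant $\mathcal{C}^1$ surface, tangent to $W^u(O)$ all along $\mathcal{E}$. Otherwise it reduces to $\mathcal{E}$.
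\end{enumerate}
\end{theoremB}

\subsubsection{Dynamics near a super-homoclinic}

The flow extends these surfaces to immersed surfaces $W^s_\glo$ and $W^u_\glo$. The number of \emph{pulses} of a homoclinic loop is the number of its intersections with $\Pi^s$ (for a figure-eight, with the two such sections).

\begin{theoremC}\label{thm:C1}
Suppose that both surfaces of Theorem \ref{thm:A3} exist, and that $W^u_\glo(\Gamma)$ and $W^s_\glo(\Gamma)$ are transverse in $\{H=0\}$ along a super-homoclinic orbit $\mathcal{S}$. Then every neighborhood of $\mathcal{S}\cup\Gamma\cup\{O\}$ contains infinitely many loops homoclinic to $O$, with arbitrarily many pulses.
\end{theoremC}

\begin{theoremC}\label{thm:C2}
The same holds with $\mathcal{E}$ in place of $\Gamma$, when both surfaces of Theorem \ref{thm:B3} exist.
\end{theoremC}

\subsection{Methods and organization of the paper}

The obstacle is that the Poincar\'e map along $\Gamma$ is singular at $\Gamma$. The proof in \cite{BLT22} constructs three normal forms and solves Shilnikov's boundary value problem for each of them. It solves further boundary value problems for the derivatives, and splits the domain of the map into three sectors. Finally, it extends a cross-map through the singularity and applies an invariant manifold theorem for cross-maps.

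We only straighten $W^s(O)$ and $W^u(O)$. A three-term inequality shows that an orbit which has circled $\Gamma$ infinitely often in the past crosses $\Pi^u$ in a narrow cone around $W^u(O)$. The orbits from this cone pass the saddle with all four coordinates non-zero, so we may take logarithms. The vector field then becomes a constant plus terms controlled by ten monomials. When $2\lambda_1<\lambda_2$, five of these decay exponentially from the entrance and the other five decay backward from the exit. Differentiation in logarithmic coordinates reproduces each monomial, so one estimate controls the flow and its derivatives. The resulting Poincar\'e map has bounded derivatives on a strip, and the ordinary graph transform applies.

Several ingredients are borrowed. Logarithmic charts are classical for planar saddles \cite{Ily91} and for heteroclinic cycles \cite{KM04}. The graph transform is Hadamard's \cite{Had01}. The limit in Lemma \ref{lem:coeff} is a scattering matrix, a familiar device in homoclinic problems (see e.g.\ \cite{LM15}). From \cite{BLT22} we keep the slope coordinate, the use of $H$ to decide on which side an orbit leaves the saddle, and the time reversal. The final intersection argument is that of \cite{ST97,BLT22}. No result of these papers is used.

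Section \ref{sec:local} contains the estimates near $O$, and Section \ref{sec:global} the proofs of the theorems.

\section{Analysis near the saddle $O$}\label{sec:local}

We use the maximum norm. The constants $C$, and those implied by $\OO(\cdot)$, are independent of $\delta$. The constants $K$ may depend on $\delta$, but not on the orbit or on $\U$.

\subsection{Choice of coordinates}

\begin{lemma}\label{lem:chart}
There is a $\mathcal{C}^\infty$ admissible chart in which $W^s_\loc(O)=\{v=0\}$, $W^u_\loc(O)=\{u=0\}$,
\begin{equation}\label{eq:field}
\begin{aligned}
\dot u_1&=(-\lambda_1+\OO(x))\,u_1+\OO(1)\,u_2v_1,\\
\dot u_2&=(-\lambda_2+\OO(x))\,u_2+\OO(1)\,u_1^2+\OO(1)\,u_1v_1,\\
\dot v_1&=(\lambda_1+\OO(x))\,v_1+\OO(1)\,v_2u_1,\\
\dot v_2&=(\lambda_2+\OO(x))\,v_2+\OO(1)\,v_1^2+\OO(1)\,u_1v_1,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:H}
H=(\lambda_1+\OO(x))\,u_1v_1-(\lambda_2+\OO(x))\,u_2v_2+\OO(1)\,u_2v_1^2+\OO(1)\,v_2u_1^2 .
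\end{equation}
Here $\OO(1)$ and $\OO(x)$ denote $\mathcal{C}^\infty$ functions, the latter vanishing at $O$.
\end{lemma}

\begin{proof}
By the stable manifold theorem, the local manifolds of $O$ are unique $\mathcal{C}^\infty$ graphs $v=\hat v(u)$ and $u=\hat u(v)$, tangent to the coordinate planes. Uniqueness makes them symmetric. Take $(u-\hat u(v),v-\hat v(u))$ as new coordinates.

Now $\dot u$ vanishes on $\{u=0\}$, $\dot v$ vanishes on $\{v=0\}$, and $H$ vanishes on both. Hence $\dot u_i=\sum_jf_{ij}u_j$, $\dot v_i=\sum_jg_{ij}v_j$ and $H=\sum_{i,j}H_{ij}u_iv_j$ with smooth coefficients. After averaging over the symmetry, the coefficients with $i\ne j$ are odd in $z$, so they have the form $\OO(1)u_1+\OO(1)v_1$. Collecting terms gives \eqref{eq:field} and \eqref{eq:H}.
\end{proof}

We work in this chart from now on. Near $O$ the loops run along the $u_2$- and $v_2$-axes. Moreover, $W^u_\loc(O)\cap\Pi^u=\{u_1=0\}$ and $W^s_\loc(O)\cap\Pi^s=\{v_1=0\}$, so transversality means $d\neq0$.

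\subsection{Trajectories near the saddle}

The first estimate is rough, but it applies to all orbits in the cube $B=\{|x|\le\delta\}$. Fix $\nu>0$ such that $\lambda:=\lambda_1-2\nu>0$. If $\lambda_2<2\lambda_1$, require also that $\lambda_2+\nu<2\lambda$.

\begin{lemma}\label{lem:rough}
Let $\delta$ be small, let $x(t)$, $0\le t\le\tau$, be an orbit segment in $B$, and put $P=\max\{|z(0)|,|z(\tau)|\}$. Then
\begin{align}
|u(t)|&\le\delta e^{-\lambda t},& |v(t)|&\le\delta e^{-\lambda(\tau-t)},\label{eq:uv}\\
|u_1(t)|&\le2Pe^{-\lambda t},& |v_1(t)|&\le2Pe^{-\lambda(\tau-t)}.\label{eq:z}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:field}, $\frac{d}{dt}|u|\le-(\lambda+\nu)|u|$ almost everywhere, so $|u(t)|\le\delta e^{-(\lambda+\nu)t}$. Let $N=\max_t|z(t)|$. Then $\frac{d}{dt}|u_1|\le-(\lambda+\nu)|u_1|+C\delta Ne^{-(\lambda+\nu)t}$. For small $\delta$ this gives
\[
|u_1(t)|\le(P+C\delta Nt)\,e^{-(\lambda+\nu)t}\le(P+N/2)\,e^{-\lambda t}.
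\]
The same bounds hold for $v$ and $v_1$, with $\tau-t$ in place of $t$. In particular $N\le P+N/2$, so $N\le2P$.
\end{proof}

The second estimate is the key step. On any open orthant of the chart, put
\[
\xi=(\log|u_1|,\log|u_2|,\log|v_1|,\log|v_2|),\qquad \Lambda=(-\lambda_1,-\lambda_2,\lambda_1,\lambda_2).
\]
The linearized flow is the translation $\xi\mapsto\xi+t\Lambda$. We regard
\begin{align*}
m_-&=|u_1|+|u_2|+\Bigl|\frac{u_2v_1}{u_1}\Bigr|+\Bigl|\frac{v_1^2}{v_2}\Bigr|+\Bigl|\frac{u_1v_1}{v_2}\Bigr|,\\
m_+&=|v_1|+|v_2|+\Bigl|\frac{v_2u_1}{v_1}\Bigr|+\Bigl|\frac{u_1^2}{u_2}\Bigr|+\Bigl|\frac{u_1v_1}{u_2}\Bigr|
\end{align*}
as functions of $\xi$.

\begin{lemma}\label{lem:log}
Let $2\lambda_1<\lambda_2$ and $\tau>0$, and suppose that $\mu:=m_-(\xi)+m_+(\xi+\tau\Lambda)$ is below a small constant which depends only on the system. Then the orbit starting at $\xi$ stays in the chart and in the orthant for $0\le t\le\tau$, and its velocity is $\Lambda+\OO(\mu)$. At time $\tau$ it reaches
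\[
\xi+\tau\Lambda+E(\xi,\tau),
\]
where $E$ and its partial derivatives of orders one and two are $\OO(\mu)$, uniformly in $\xi$ and $\tau$.
\end{lemma}

\begin{proof}
Divide each equation of \eqref{eq:field} by its own variable. This gives $\dot\xi=\Lambda+R(\xi)$, where $R$ is a combination of the ten monomials in $m:=m_-+m_+$ with coefficients smooth in $x$. The operators $\partial/\partial\xi_j=x_j\,\partial/\partial x_j$ preserve the class of such combinations. Since $|x|\le m$, wherever $m$ is small we are inside the chart and
\[
|R|+|DR|+|D^2R|\le Cm .
\]

Along the line $\xi+t\Lambda$, the terms of $m_-$ decay with the exponents $\lambda_1$, $\lambda_2$, $\lambda_2-2\lambda_1$, $\lambda_2-2\lambda_1$, $\lambda_2$. The terms of $m_+$ grow with the same exponents. Let $\kappa>0$ be the least of them. A displacement of size at most $1$ multiplies $m$ by at most $e^3$. So, as long as $|E(\xi,t)|\le1$, we have along the true orbit
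\[
|R|+|DR|+|D^2R|\le C\mu\bigl(e^{-\kappa t}+e^{-\kappa(\tau-t)}\bigr).
\]
Both the right side and its integral over $[0,\tau]$ are $\OO(\mu)$. As $\partial_tE=R$ and $E(\xi,0)=0$, the bound $|E|\le1$ is never reached, and $E=\OO(\mu)$ on $[0,\tau]$.

The first and second derivatives $J$, $Q$ of the flow with respect to $\xi$ satisfy
\[
\dot J=DR\,J,\quad J(0)=I,\qquad\qquad \dot Q=DR\,Q+D^2R(J,J),\quad Q(0)=0.
\]
By Gronwall's inequality, $\partial_\xi E=J-I$ and $\partial_\xi^2E=Q$ are $\OO(\mu)$. So are the remaining derivatives $\partial_\tau E=R$, $\partial_\xi\partial_\tau E=DR\,J$ and $\partial_\tau^2E=DR\,(\Lambda+R)$.
\end{proof}

\section{Analysis near the loops and near a super-homoclinic}\label{sec:global}

\subsection{Set-up and notation}

Reversing time and exchanging $u$ with $v$ preserves all the assumptions. We therefore study backward orbits only.

Take $\delta$ so small that each loop meets $B$ only in its two coordinate segments. For $\sigma=\pm$, let $\Pi^s_\sigma$ and $\Pi^u_\sigma$ be small discs in $\partial B\cap\{H=0\}$ around $M^s_\sigma=(0,\sigma\delta,0,0)$ and $M^u_\sigma=(0,0,0,\sigma\delta)$. They are defined whether or not $\Gamma_-$ exists, and we often omit the index $+$.

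If $\U$ is small, an orbit in $\U$ alternates between two kinds of segments. An \emph{excursion} goes from $\Pi^u_\sigma$ to $\Pi^s_\sigma$ along $\Gamma_\sigma$, and is described by $T^\glo$. A \emph{passage} goes through $B$ from some $\Pi^s_\sigma$ to some $\Pi^u_{\sigma'}$. Passages start near $M^s_\sigma\in W^s_\loc(O)$, so their durations tend to infinity uniformly as $\U$ shrinks.

\begin{remark}\label{rem:close}
A passage between two loops lies in any prescribed neighborhood of $\Gamma_\sigma\cup\{O\}\cup\Gamma_{\sigma'}$ once $|z|$ is small enough at its ends. Indeed, by \eqref{eq:uv} it is close to $O$ except for two end pieces of bounded duration, and these follow the loops by continuous dependence. In the same way, excursions and half-orbits in $W^{s}_\loc(O)$ or $W^u_\loc(O)$ stay close to $\Gamma_\sigma\cup\{O\}$ if they meet $\Pi^{s}_\sigma$ or $\Pi^u_\sigma$ with small $|z|$.
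\end{remark}

Consider a backward orbit which stays in $\U$. If it eventually stays in $B$, it tends to $O$ by \eqref{eq:uv}. Otherwise it meets $\Pi^u_+\cup\Pi^u_-$ in an infinite sequence $z_0,z_1,\dots$, numbered backward in time, which we call a \emph{chain}. Let $\tau_n$ be the duration of the passage from $T^\glo z_{n+1}$ to $z_n$, and let $r_n=|z_n|$. We have $r_n>0$, since the backward orbit of $M^u_\sigma$ stays in $B$.

\begin{lemma}\label{lem:chain}
If $\U$ is small, every chain satisfies
\begin{equation}\label{eq:chain}
r_{n+1}+|u_1(z_n)|\le Ke^{-\lambda\tau_n}r_n\le\tfrac12r_n,\qquad n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $d\ne0$, the map $z\mapsto(u_1(z),v_1(T^\glo z))$ is a local diffeomorphism at $0$. Together with \eqref{eq:z}, this gives for $n\ge1$
\[
r_n\le K\bigl(|u_1(z_n)|+|v_1(T^\glo z_n)|\bigr)
\le Ke^{-\lambda\tau_n}(r_n+r_{n+1})+Ke^{-\lambda\tau_{n-1}}(r_{n-1}+r_n).
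\]
The durations are large, so the terms with $r_n$ can be absorbed on the left:
\begin{equation}\label{eq:three}
r_n\le Ke^{-\lambda\tau_n}r_{n+1}+Ke^{-\lambda\tau_{n-1}}r_{n-1}\le\tfrac12\max\{r_{n-1},r_{n+1}\}.
\end{equation}
If $r_{n+1}\ge2r_n$ for some $n$, then \eqref{eq:three} forces the same for all larger $n$. This is impossible for a bounded sequence. Hence $r_n\le r_{n-1}/2$ for all $n\ge1$. The term with $r_{n+1}$ in \eqref{eq:three} can now be absorbed as well, which gives $r_n\le Ke^{-\lambda\tau_{n-1}}r_{n-1}$. The bound on $u_1(z_n)$ follows from \eqref{eq:z} with $P\le Kr_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A1} and \ref{thm:B1}]
Along a chain, $r_n\to0$. By Remark \ref{rem:close}, the $\alpha$-limit set of the orbit consists of $O$ and the loops that the orbit follows infinitely often. All other backward orbits in $\U$ tend to $O$. The opposite inclusions hold by definition.
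\end{proof}

\subsection{Dynamics near the loops: case $\lambda_2<2\lambda_1$}

\begin{proof}[Proof of Theorems \ref{thm:A2} and \ref{thm:B2}]
We show that there are no chains. Given one, consider the passage $x(t)$, $0\le t\le\tau=\tau_n$, which ends at $z_n$. By \eqref{eq:chain} and \eqref{eq:z},
\[
|z(0)|\le Kr_ne^{-\lambda\tau},\qquad |v_1(t)|\le Kr_ne^{-\lambda(\tau-t)} .
\]
Since $\frac{d}{dt}|u_1|\le C|v_1|$, it follows that $|z(t)|\le Kr_ne^{-\lambda(\tau-t)}$.

By \eqref{eq:H}, the equation $H=0$ gives $|v_2(0)|\le K|z(0)|^2$. By \eqref{eq:field}, $\frac{d}{dt}|v_2|\le(\lambda_2+\nu)|v_2|+C|z|^2$. As $\lambda_2+\nu<2\lambda$, we obtain
\[
\delta=|v_2(\tau)|\le Kr_n^2\Bigl(e^{(\lambda_2+\nu-2\lambda)\tau}+\int_0^\tau e^{(\lambda_2+\nu-2\lambda)t}\,dt\Bigr)\le Kr_n^2 .
\]
This contradicts $r_n\to0$.
\end{proof}

\subsection{Dynamics near the loops: case $2\lambda_1<\lambda_2$}

Put $\theta=1-2\gamma\in(0,1)$. We first examine the coefficients of the global map. Then we compute the Poincar\'e map and find its invariant curve.

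\begin{lemma}\label{lem:coeff}
As $\delta\to0$, the quantities $b$, $c$, $\delta^{2\gamma}d$ and $ad-bc$ tend to limits which are the same in all admissible charts. The last two limits are not zero.
\end{lemma}

\begin{proof}
By symmetry, the variational equation of \eqref{eq:system} along the loop leaves the $z$-plane invariant. On this plane it reads $\dot z=(D+\OO(e^{-\lambda_2|t|}))z$, where $D=\operatorname{diag}(-\lambda_1,\lambda_1)$. Let $\Phi(t,t')$ be its evolution matrix. The equation for $\zeta=e^{-tD}z$ has coefficients $\OO(e^{-(\lambda_2-2\lambda_1)|t|})$, which are integrable over $\mathbb{R}$. Hence
\[
\Psi(t,t')=e^{-tD}\Phi(t,t')e^{t'D}
\]
has an invertible limit as $t\to+\infty$ and $t'\to-\infty$. Passing to an admissible chart multiplies $\Phi$ by $I+\OO(e^{-\lambda_2t})$ on the left and by $I+\OO(e^{-\lambda_2|t'|})$ on the right. Since $2\lambda_1<\lambda_2$, this does not change the limit.

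The loop crosses the sections at times $t_s$ and $t_u$, where both $t_s$ and $-t_u$ have the form $\lambda_2^{-1}\log(1/\delta)+\mathrm{const}+o(1)$ with constants independent of the chart. From $dT^\glo(0)=\Phi(t_s,t_u)$ we get
\[
b=e^{-\lambda_1(t_s+t_u)}\Psi_{12},\quad c=e^{\lambda_1(t_s+t_u)}\Psi_{21},\quad d=e^{\lambda_1(t_s-t_u)}\Psi_{22},\quad ad-bc=\det\Psi .
\]

It remains to show that $\Psi_{22}\not\to0$. We use the chart of Lemma \ref{lem:chart}. On the $v_2$-axis the line $\zeta_1=0$ is invariant, and on the $u_2$-axis the equation for $\zeta_2$ does not involve $\zeta_1$. So, in each of the variables $t_s$ and $t_u$, the entry $\Psi_{22}$ solves a scalar homogeneous linear equation with an integrable coefficient. It is non-zero because $d\ne0$, and therefore so is its limit.
\end{proof}

In particular, if $b$ is non-zero in the sense of Section \ref{sec:results}, then
\begin{equation}\label{eq:small}
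\delta\,|d/b|=\OO(\delta^\theta).
\end{equation}

\begin{remark}\label{rem:degenerate}
Smallness of $\delta|d/b|$ is also implicit in \cite{BLT22}, where the sign of $v_2$ on $\Pi^s$ is identified with that of $u_1v_1$ near the line of slope $d/b$. It is not enough to assume $b,c\ne0$ for each small $\delta$.

To see this, take the product of $\dot u_1=-\lambda_1u_1$, $\dot v_1=\lambda_1v_1$ with a planar Hamiltonian system which has a loop and is linear near its saddle. Here $b=c=0$. The admissible change $\tilde u_1=u_1+ku_2v_1$, $\tilde v_1=v_1+kv_2u_1$ keeps the system in the normal form of \cite[Section 2.2]{BLT22}. In the new chart $d$ is unchanged, while $b=k\delta d$ and $c=-k\delta d$, both of which tend to $0$. The choices $k=1$ and $k=-1$ thus give opposite signs of $bd$, and of $cd$, for one and the same flow.
\end{remark}

On $\Pi^u_\sigma\setminus\{v_1=0\}$ we use the coordinates
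\[
w=u_1/v_1,\qquad L=\log|v_1| .
\]
They identify $z$ with $-z$, which is harmless by symmetry. The strip $\Sigma_\sigma=\{|w|\le\varepsilon,\ L\le L_0\}$ represents a narrow double cone with vertex $M^u_\sigma$.

\begin{lemma}\label{lem:map}
Let $b_\sigma$ be non-zero, let $\delta$ be small, and put $\sigma'=\sigma\operatorname{sgn}(b_\sigma d_\sigma)$. For small $\varepsilon$ and $e^{L_0}$, every orbit from $\Sigma_\sigma$ makes an excursion and then a passage which ends on $\Pi^u_{\sigma'}$. The resulting map $T\colon(w,L)\mapsto(\bar w,\bar L)$ has the form
\begin{equation}\label{eq:T}
\bar w=\operatorname{sgn}(b_\sigma d_\sigma)\,e^{4\gamma L+\varphi(w,L)},\qquad \bar L=\theta L+\psi(w,L),
\end{equation}
where $\varphi$, $\psi$ and their derivatives up to order two are bounded by a constant $K$, and $|\partial_L\psi|\le\theta/2$.
\end{lemma}

\begin{proof}
We drop the index from $b$ and $d$, and start at $z=Y(w,1)$ with $Y=e^L$. We choose $\varepsilon$ and $L_0$ after $\delta$. Hence any quantity which tends to zero as $(w,Y)\to0$ may be counted as $\OO(\delta^\theta)$.

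\emph{The entrance.} The excursion ends at the point
\[
(u_1,u_2,v_1,v_2)=(Yp,\ \sigma\delta,\ Yq,\ Y^2\rho),
\]
where $p,q,\rho$ are smooth functions of $(w,Y)$ near $(0,0)$. Their values at $(0,0)$ are
\[
p=b,\qquad q=d,\qquad \rho=\sigma\gamma\,bd\,\delta^{-1}\bigl(1+\OO(\delta^\theta)\bigr).
\]
For $p$ and $q$ this holds because $T^\glo$ is smooth and $T^\glo(0)=0$. For $\rho$ it follows from $H=0$, \eqref{eq:H} and \eqref{eq:small}. So the point lies in a fixed open orthant, on which $\operatorname{sgn}v_2=\sigma'$. Its logarithmic coordinates are
\[
\xi=(L,0,L,2L)+\chi,\qquad \chi=(\log|p|,\log\delta,\log|q|,\log|\rho|).
\]
As a function of $(w,L)$, the vector $\chi$ is bounded in $\mathcal{C}^2$, and $\partial_L\chi=Y\partial_Y\chi\to0$. Moreover, by \eqref{eq:small},
\[
m_-(\xi)=Y|p|+\delta+\delta|q/p|+|q^2/\rho|+|pq/\rho|=\OO(\delta^\theta).
\]

\emph{The exit.} For $|s|\le1$, let
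\[
\tau=-2L/\lambda_2+\tilde\tau,\qquad \tilde\tau=(\log\delta-\chi_4+s)/\lambda_2 .
\]
At the point $\xi+\tau\Lambda$ we have $|v_2|=\delta e^s$ and $|u_1v_1/u_2|=e^s|pq/\rho|=\OO(\delta)$. Up to factors bounded above and below for fixed $\delta$, we also have
\[
|u_1|\asymp Y^{1+2\gamma},\qquad|u_2|\asymp Y^2,\qquad|v_1|\asymp Y^{\theta}.
\]
The other three terms of $m_+$ are thus of orders $Y^\theta$, $Y^{4\gamma}$, $Y^{4\gamma}$, and tend to zero. Therefore Lemma \ref{lem:log} applies with $\mu=\OO(\delta^\theta)$.

The true orbit has $|v_2(\tau)|=\delta$ exactly when
\[
s+E_4(\xi,\tau)=0 .
\]
As a function of $(w,L,s)$, the vector $E(\xi,\tau)$ is bounded in $\mathcal{C}^2$. The derivatives of $(\xi,\tau)$ in $L$ and $s$ are $\OO(1)$, so $E$, $\partial_LE$ and $\partial_sE$ are $\OO(\delta^\theta)$. For small $\delta$ the equation therefore has a unique root $s(w,L)\in(-1,1)$. By implicit differentiation, $s$ is bounded in $\mathcal{C}^2$ and $\partial_Ls=\OO(\delta^\theta)$.

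Since the velocity is close to $\Lambda$, the $|u_i|$ decrease and the $|v_i|$ increase up to this time. The segment is thus a passage, and it ends on $\Pi^u_{\sigma'}$. Reading off the first and third coordinates of $\xi+\tau\Lambda+E$, we obtain \eqref{eq:T} with
\[
\varphi=\chi_1-\chi_3-2\lambda_1\tilde\tau+E_1-E_3,\qquad \psi=\chi_3+\lambda_1\tilde\tau+E_3 .
\]
Both functions are bounded in $\mathcal{C}^2$. Finally $\partial_L\psi=\OO(\delta^\theta)$, so $|\partial_L\psi|\le\theta/2$ for small $\delta$.
\end{proof}

We now fix $\delta$ and the constant $K$ of this lemma. We remain free to decrease $\varepsilon$ and $L_0$. Let $\mathcal{I}=(-\infty,L_0]$. By the graph of a function $h$ we mean the curve $w=h(L)$.

\begin{lemma}\label{lem:graph}
Let $bd>0$. For suitable $\varepsilon$ and $L_0$, the map $T$ increases $L$ by at least $1$ on $\Sigma$, and the following hold.
\begin{enumerate}[(i)]
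\item The rules $h_0=0$ and $\operatorname{graph}h_{n+1}=T(\operatorname{graph}h_n)\cap\Sigma$ define functions on $\mathcal{I}$ which converge in $\mathcal{C}^1(\mathcal{I})$. The limit $h_*$ and its derivative tend to $0$ as $L\to-\infty$.
\item A point has an infinite backward $T$-orbit in $\Sigma$ if and only if it lies on the graph of $h_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varepsilon<1$ with $K\varepsilon\le\theta/4$, and $L_0$ such that $\theta L-K\ge L+1$ on $\mathcal{I}$. Let $\mathcal{H}$ be the set of $\mathcal{C}^2$ functions on $\mathcal{I}$ with $|h|,|h'|,|h''|\le\varepsilon$.

For $h\in\mathcal{H}$, put $g(L)=\theta L+\psi(h(L),L)$. Then $g'\ge\theta/4$, $g(L)\ge L+1$, and $g''$ is bounded in terms of $K$. So $T$ maps the graph of $h$ onto the graph of a function $\bar h$ on $g(\mathcal{I})\supset\mathcal{I}$. By \eqref{eq:T} and the chain rule,
\begin{equation}\label{eq:hbar}
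|\bar h|,\ |\bar h'|,\ |\bar h''|\le K_1e^{4\gamma L}\quad\text{at the point }g(L),
\end{equation}
where $K_1$ depends only on $K$ and $\gamma$. After decreasing $L_0$, we have $\bar h|_{\mathcal{I}}\in\mathcal{H}$. Thus all $h_n$ are defined and belong to $\mathcal{H}$.

Suppose that $(w,L)$ and its image $(\bar w,\bar L)$ both lie in $\Sigma$. Compare this image with $T(h(L),L)=(\bar h(g(L)),g(L))$. After decreasing $L_0$ again,
\begin{align*}
|\bar w-\bar h(\bar L)|&\le|\bar w-\bar h(g(L))|+|\bar h(g(L))-\bar h(\bar L)|\\
&\le K(e^K+K_1)\,e^{4\gamma L_0}\,|w-h(L)|\le\tfrac12|w-h(L)| .
\end{align*}
Consequently, a point of $\Sigma$ with $n$ successive preimages in $\Sigma$ satisfies
\begin{equation}\label{eq:contract}
|w-h_n(L)|\le2^{-n}\varepsilon .
\end{equation}

This applies to the points of the graph of $h_k$ for $k\ge n$, so $(h_n)$ is uniformly Cauchy. On a half-line, Taylor's formula gives $\|f'\|\le2\|f\|/t+t\|f''\|/2$ for every $t>0$, in the supremum norm. Hence $(h_n)$ is Cauchy in $\mathcal{C}^1$. By \eqref{eq:hbar} and $g(L)>L$, the limit satisfies $|h_*(L)|,|h_*'(L)|\le K_1e^{4\gamma L}$. This proves (i).

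By \eqref{eq:contract}, a point with an infinite backward orbit in $\Sigma$ lies on the graph of $h_*$. Conversely, fix $L\in\mathcal{I}$. The preimage of $(h_{n+1}(L),L)$ lies on the graph of $h_n$, and by \eqref{eq:T} it stays in a compact subset of $\Sigma$ as $n\to\infty$. Any accumulation point lies on the graph of $h_*$ and is mapped to $(h_*(L),L)$. So every point of this graph has a preimage on it, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A3}]
We begin with (ii). If $\U$ is small, \eqref{eq:chain} places every point of every chain in $\Sigma$, so a chain is a backward $T$-orbit in $\Sigma$. If $bd<0$, Lemma \ref{lem:map} sends $\Sigma$ to $\Pi^u_-$, which is disjoint from $\U$. Then there are no chains, and $W^u_\loc(\Gamma)=\Gamma$.

Let $bd>0$. In the coordinate $z$, the graph of $h_*$ together with $M^u$ is the curve
\[
\W^u=\{u_1=v_1h_*(\log|v_1|)\}\cup\{M^u\}.
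\]
Its slope $du_1/dv_1=h_*+h_*'$ tends to $0$ at $M^u$. So $\W^u$ is $\mathcal{C}^1$, and it is tangent at $M^u$ to $W^u_\loc(O)\cap\Pi^u$.

By Lemma \ref{lem:graph}(ii), $W^u_\loc(\Gamma)\cap\Pi^u\subset\W^u$. Conversely, $L$ decreases to $-\infty$ along each backward $T$-orbit in $\W^u$. By Remark \ref{rem:close}, all points of $\W^u$ close to $M^u$ therefore belong to $W^u_\loc(\Gamma)$. Thus the two sets coincide in an open neighborhood $V$ of $M^u$ in $\Pi^u$.

Every point $x\in W^u_\loc(\Gamma)$ is joined to $\W^u\cap V$ by a compact orbit arc in the open set $\U$. Membership in $W^u_\loc(\Gamma)$ is constant along orbit arcs in $\U$. Near $x$, the flow therefore identifies $W^u_\loc(\Gamma)$ with the product of an arc of $\W^u$ and an interval. So this set is an invariant $\mathcal{C}^1$ surface, and the flow carries its tangency with $W^u(O)$ from $M^u$ to all of $\Gamma$.

For (i), reverse time and exchange $u$ with $v$. The matrix of the global map becomes
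\[
\frac1{ad-bc}\begin{pmatrix}a&-c\\-b&d\end{pmatrix}.
\]
By Lemma \ref{lem:coeff}, its upper right entry has a non-zero limit. The product $bd$ is replaced by a positive multiple of $-cd$, so (i) follows from (ii).
\end{proof}

\subsection{Dynamics near the figure-eight}

\begin{proof}[Proof of Theorem \ref{thm:B3}]
By the same time reversal, it suffices to prove (ii). As before, chains are backward $T$-orbits in $\Sigma_+\cup\Sigma_-$. Suppose that $b_\sigma d_\sigma>0$ for some $\sigma$. By Lemma \ref{lem:map}, a point of a chain on $\Pi^u_\sigma$ is then followed in time only by points on $\Pi^u_\sigma$. So no chain visits both sections infinitely often, and $W^u_\loc(\mathcal{E})=\mathcal{E}$.

If both products are negative, $T$ sends $\Sigma_\pm$ to $\Pi^u_\mp$, and every chain alternates between the sections. The proof of Lemma \ref{lem:graph} uses only \eqref{eq:T} and the bounds on $\varphi$ and $\psi$. It applies word for word when $\Sigma$ is the disjoint union of the two strips and $\mathcal{I}$ is the disjoint union of two half-lines. This gives a curve $\W^u$ on each section, tangent to $\{u_1=0\}$ at $M^u_\pm$. The backward orbits of its other points have $\alpha$-limit set $\mathcal{E}\cup\{O\}$. The curves yield the surface exactly as in the proof of Theorem \ref{thm:A3}.
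\end{proof}

\subsection{Dynamics near a super-homoclinic}

\begin{proof}[Proof of Theorems \ref{thm:C1} and \ref{thm:C2}]
Let $\W^u_i\subset\Pi^u$ be the graph of $h_i$. The graph of $h_0$ lies in $W^u_\loc(O)$. So the backward orbit of a point of $\W^u_i$ makes $i$ excursions, with decreasing $L$, and then tends to $O$. By Lemma \ref{lem:graph}, the curves $\W^u_i$ converge to $\W^u$ in $\mathcal{C}^1$. Time reversal gives curves $\W^s_j\subset W^s(O)\cap\Pi^s$ which converge in $\mathcal{C}^1$ to the corresponding curve $\W^s$.

Let $\mathcal{N}$ be a neighborhood of the closure of $\mathcal{S}$. The orbit $\mathcal{S}$ meets $\W^u$ arbitrarily close to $M^u$, and $\W^s$ arbitrarily close to $M^s$. Choose two such points $q^u$ and $q^s$, the second later than the first. If they are close enough to $M^u$ and $M^s$, Remark \ref{rem:close} applies uniformly in $i$ and $j$. It shows that $\mathcal{N}$ contains the backward orbits of the points of $\W^u_i$ near $q^u$, and the forward orbits of the points of $\W^s_j$ near $q^s$.

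The flow along $\mathcal{S}$ defines a diffeomorphism $T_{\mathcal{S}}$ from a small neighborhood of $q^u$ in $\Pi^u$ onto a neighborhood of $q^s$ in $\Pi^s$, through orbit arcs in $\mathcal{N}$. By hypothesis, $T_{\mathcal{S}}(\W^u)$ crosses $\W^s$ transversely at $q^s$. A transverse crossing persists under $\mathcal{C}^1$-small perturbations, so $T_{\mathcal{S}}(\W^u_i)$ meets $\W^s_j$ near $q^s$ for all large $i$ and $j$. The orbit through the intersection point is homoclinic to $O$, lies in $\mathcal{N}$, and has at least $i+j$ pulses. Each loop has finitely many pulses, so infinitely many of these loops are distinct.
\end{proof}

\end{document}
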